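# Quantum memory and scrambling at long times in an interacting helical spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic uncertainty relations limit how well the outcomes of incompatible measurements can be guessed, and a quantum memory can lower this limit. For the frustrated helical spin chain, the time-dependent relation has been solved only for one excitation and for two excitations on four sites, where the memory does not equilibrate. The present work treats rings of any prime length $L\ge5$ with any number $N$ of excitations and proves that the memory equilibrates as $L$ grows. The central step is a proof that the interacting chain, closed with a generic and arbitrarily small twist, has no degenerate energy gaps in any magnetization sector for almost all couplings. For every initial spin configuration, both sides of the uncertainty relation then fluctuate by $O(L^{-1/2})$ around values of at least one bit. For typical configurations, their time averages equal $1+h(N/L)$ up to $O(1/L)$, where $h$ is the binary entropy. The time average of the out-of-time-ordered correlator (OTOC) is obtained exactly. Neither plateau depends on the Dzyaloshinskii–Moriya constant. Without the twist, equilibration is proved at low density for every initial state.

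## 1 Introduction

Measurements of the $X$ and $Z$ components of a spin carry a total uncertainty of at least one bit [1]. Berta et al. [2] showed that an observer who holds a second, entangled spin can do better. This second spin is called a quantum memory. The corresponding entropic uncertainty relation (EUR) has been evaluated for many small spin systems [3].

Maroulakos et al. [4] recently studied the EUR as a function of time in a helical chain with competing exchange and a Dzyaloshinskii–Moriya (DM) interaction. Alice and Bob each hold one spin of a ring, and the other spins form the channel between them. The authors treated one excitation for any length and two excitations on four sites. They concluded that quantum memory does not equilibrate. From the errors of a neural network, they also inferred that it is more sensitive than the OTOC to broken inversion symmetry. We ask what happens in long rings with many interacting excitations, where no exact solution is known.

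The general theory of equilibration [5–7] requires that no energy gap occur twice. Under this assumption, Huang and Harrow [8] and Pilatowsky-Cameo and Choi [9] proved thermalization of typical product states in translation-invariant systems. The assumption is proved for generic site-dependent couplings [10, 11], but for translation-invariant Hamiltonians it is stated as a conjecture [8, 9]. The weaker property of nondegenerate levels is known for some chains of prime length [12, 13]. Shiraishi [14] recently proved thermalization from every spin configuration in an XX ring. There the gaps are split by an infinitesimal inhomogeneous perturbation, and the analysis rests on free fermions.

In the present work we prove the gap condition for the helical chain itself, in each magnetization sector and with interactions of order one. We change only the way the ring is closed, by a twist that can be arbitrarily small. To our knowledge, this is the first such proof for an interacting translation-invariant chain of unbounded length at arbitrary filling. It also covers the couplings $J_1=-1$, $J_2=1$, $D=1/2$ of Ref. [4] on a ring of 101 spins. From it we derive the long-time behavior of quantum memory and the OTOC with no unproved hypothesis.

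Section 2 introduces the model and the two measures. Section 3 contains the gap condition and its consequences. Section 4 treats the untwisted ring, and Section 5 concludes. Longer calculations are in the appendices.

## 2 Methods

### 2.1 Model

We consider $L$ spins $1/2$, where $L\ge5$ is prime, with the Hamiltonian of Ref. [4]:

$$
\hat H=J_1\sum_{j=1}^L\hat{\mathbf S}_j\cdot\hat{\mathbf S}_{j+1}+J_2\sum_{j=1}^L\hat{\mathbf S}_j\cdot\hat{\mathbf S}_{j+2}+D\sum_{j=1}^L(\hat{\mathbf S}_j\times\hat{\mathbf S}_{j+1})_z . \tag{1}
$$

The ring is closed by $\hat S^\pm_{j+L}=e^{\mp i\Phi}\hat S^\pm_j$ and $\hat S^z_{j+L}=\hat S^z_j$. The periodic ring has twist $\Phi=0$.

Let $\hat n_j=\hat S_j^z+1/2$. The excitation number $N=\sum_j\hat n_j$ is conserved. We work in one sector with $0<N<L$ and write

$$\nu=N/L,\qquad q=\nu(1-\nu),\qquad m=2\nu-1 .$$

A *configuration* is a product state in which each spin points up or down.

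Rotating spin $j$ about the $z$ axis by the angle $\Phi j/L$ spreads the twist uniformly. With $x=e^{i\Phi/L}$, and up to a constant in each sector,

$$
2\hat H=(J_1+iD)x\hat T_1+(J_1-iD)x^{-1}\hat T_1^\dagger+J_2\big(x^2\hat T_2+x^{-2}\hat T_2^\dagger\big)+2J_1\hat U_1+2J_2\hat U_2 . \tag{2}
$$

Here $\hat T_r=\sum_j\hat S_j^+\hat S_{j+r}^-$ and $\hat U_r=\sum_j\hat n_j\hat n_{j+r}$, with periodic indices. The Hamiltonian (2) commutes with the translation $\hat{\mathcal T}$.

Flipping all spins and reflecting the ring preserves $\hat H$, maps $N$ to $L-N$, and maps $\hat{\mathcal T}$ to $\hat{\mathcal T}^{-1}$. Since $L$ is odd, we may take $N$ odd when we study the spectrum.

### 2.2 Quantum memory

Alice holds spin $A$ and Bob holds any other spin $B$. Their reduced state is $\hat\varrho(t)$. Logarithms are to base 2, and $h$ is the binary entropy. The EUR [2] reads

$$
\mathrm{LHS}\equiv S(X|B)+S(Z|B)\;\ge\;1+S(A|B)\equiv\mathrm{RHS}. \tag{3}
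$$

Here $S(A|B)=S(AB)-S(B)$. The quantities $S(X|B)$ and $S(Z|B)$ are the same conditional entropy after spin $A$ is dephased in the $X$ or $Z$ basis.

The state $\hat\varrho$ commutes with $\hat n_A+\hat n_B$, so its only coherence is between $|01\rangle$ and $|10\rangle$. A $z$ rotation of $A$ therefore acts on $\hat\varrho$ as a rotation of $B$. In particular, the passage from (1) to (2) changes neither side of (3).

Alice's own state is diagonal, with occupation $n_A(t)$. Without a memory, the uncertainty would be $1+h(n_A)$. In terms of the mutual information $I(A{:}B)$,

$$
1+h(n_A)-I(A{:}B)=\mathrm{RHS}\le\mathrm{LHS}\le1+h(n_A). \tag{4}
$$

Thus $I(A{:}B)$ is the sum of Bob's gain from the memory and the gap between the two sides of the EUR.

### 2.3 OTOC

As in Ref. [4], we take $\hat W=\hat\sigma_A^z$ and $\hat V=\hat\sigma_B^z$, and define

$$
C(t)=\big\langle[\hat W(t),\hat V]^\dagger[\hat W(t),\hat V]\big\rangle=2-2\,\mathrm{Re}\big\langle\hat W(t)\hat V\hat W(t)\hat V\big\rangle . \tag{5}
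$$

### 2.4 Time averages and resonances

An overbar denotes the infinite-time average. For four level labels $(a,b,c,d)$ and a function $f$ of the labels, put

$$[f]=f(a)-f(b)-f(c)+f(d).$$

We call the quadruple *nontrivial* if $a\ne b$ and $a\ne c$. A sector is *nonresonant* if its energies satisfy

$$
[E]\neq0\quad\text{for every nontrivial quadruple.} \tag{6}
$$

The choice $c=d=b$ shows that the levels are then simple. Hence $E_a-E_b=E_c-E_d$ holds only if $(a,c)=(b,d)$ or $(a,b)=(c,d)$. This is the usual condition of nondegenerate gaps.

## 3 Results and Discussion

### 3.1 Absence of resonances for any number of excitations

We start from the DM term, which describes free fermions after a Jordan–Wigner transformation. Let $N$ be odd and $\zeta=e^{2\pi i/L}$. The plane-wave Slater states $|a\rangle$ are labeled by sets $a\subset\mathbb Z_L$ of $N$ wave numbers. Define $z_r(a)=\sum_{k\in a}\zeta^{rk}$. Appendix A gives

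$$
\hat T_1|a\rangle=z_1|a\rangle,\qquad
\langle a|\hat U_r|a\rangle=\frac{N^2-z_rz_{-r}}L,\qquad
\langle a|\hat T_2|a\rangle=\frac{(L-2N)z_2+2z_1^2}{L}. \tag{7}
$$

For prime $L$, the polynomial $1+X+\dots+X^{L-1}$ is irreducible over the rationals. This has the following consequence.

**(F)** If $\sum_{k=0}^{L-1}b_k\zeta^k=0$ with integers $b_k$, then all $b_k$ are equal. If also $\sum_kb_k=0$, they all vanish.

Distinct sets of size $N$ therefore have distinct $z_1$. This is the known argument for simple free-fermion levels [13]. Free fermions still have many resonances, and the term $z_1^2$ in (7) is what removes them.

To see this, take a nontrivial quadruple with $[z_1]=0$. By (F), each wave number occurs in $a$ and $d$ together as often as in $b$ and $c$ together. Put $u=z_1(a)-z_1(b)$ and $u'=z_1(a)-z_1(c)$. Both are nonzero, and $z_1(d)=z_1(a)-u-u'$. Expanding the squares, we find

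$$
[z_1]=0\quad\Longrightarrow\quad[z_r]=0\ \text{ for all } r,\qquad[z_1^2]=2uu'\ne0 . \tag{8}
$$

Now fix $J_1$ and $J_2\ne0$. Write $2\hat H=D\hat K+\hat H'$, where $\hat K=i(x\hat T_1-x^{-1}\hat T_1^\dagger)$ and $\hat H'$ does not contain $D$. The eigenvalues of $\hat K$ are $e_0(a)=i(xz_1-x^{-1}z_{-1})$. Let $e_1(a)=\langle a|\hat H'|a\rangle$. There are two kinds of nontrivial quadruples.

- If $[z_1]\ne0$, then $[e_0]$ vanishes for at most two values of $x$.
- If $[z_1]=0$, then $[e_0]=0$, and (7) and (8) give
$$[e_1]=\frac{4J_2}{L}\big(x^2uu'+x^{-2}(uu')^*\big)+\text{a term independent of }x.$$
This vanishes for at most four values of $x$.

We discard these finitely many values of $x$. Then $\hat K$ has a simple spectrum, and nondegenerate perturbation theory gives

$$2E_a=De_0(a)+e_1(a)+O(1/D).$$

Condition (6) therefore holds for all sufficiently large $D$.

To reach finite $D$, we use the polynomial argument of Refs. [8, 12]. The product of $[E]$ over all nontrivial quadruples is a symmetric polynomial in the energies, so it is a polynomial in $D$. It is nonzero for large $D$ and hence has finitely many roots. This proves part (i) of the following statement. Part (ii), which gives explicit parameters, is proved in Appendix B.

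**Result 1.** *Let $L\ge5$ be prime.*

*(i) Fix any real $J_1$ and $J_2\ne0$. For each $\Phi\in[0,2\pi)$ outside a finite set, all sectors are nonresonant for all but finitely many real $D$.*

*(ii) Let $J_1$ be an integer, and let $J_2$ and $2D$ be odd integers. If 2 is a primitive root modulo $L$, all sectors are nonresonant for every nonzero rational $\Phi$, measured in radians.*

In (i), excluding countably many values of $\Phi$ and then of $D$ handles all primes at once. The limit $L\to\infty$ can thus be taken at fixed couplings.

Part (ii) includes $(J_1,J_2,D)=(-1,1,1/2)$ with $L=101$. Indeed, $2^{20}\equiv-6$ and $2^{50}\equiv-1$ modulo 101, so 2 has order 100.

For the rest of Section 3, we take any parameters covered by Result 1.

### 3.2 Quantum memory for an arbitrary initial configuration

Let the initial state $|\psi\rangle$ have weights $p_a=|\langle E_a|\psi\rangle|^2$, and put $p=\max_ap_a$. The time-averaged state is $\hat\omega=\sum_ap_a|E_a\rangle\langle E_a|$. Since the levels are simple, every $|E_a\rangle$ is an eigenstate of $\hat{\mathcal T}$. Hence $\hat\omega$ is translation invariant and has occupation $\nu$ on every site.

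The $L$ translates of a configuration are distinct because $L$ is prime, and they have equal weight in $|E_a\rangle$. Therefore $p\le1/L$, as observed in Ref. [9]. For a superposition of two configurations, the Cauchy–Schwarz inequality gives $p\le2/L$.

For any operator $\hat O$, condition (6) gives the standard estimate [5, 7]

$$
\overline{\big|\langle\hat O\rangle_t-\mathrm{Tr}\,\hat\omega\hat O\big|^2}=\sum_{a\ne b}p_ap_b|O_{ab}|^2\le p\,\mathrm{Tr}\big(\hat\omega\hat O^\dagger\hat O\big). \tag{9}
$$

For a configuration, the choice $\hat O=\hat n_A-\nu$ yields

$$
\overline{(n_A-\nu)^2}\le q/L . \tag{10}
$$

Every initial magnetization profile, including a domain wall, thus becomes uniform in a long ring.

To pass to entropies, we use the relative entropy $S(\cdot\|\cdot)$. Let $\hat\eta$ be a state with positive eigenvalues $w_\beta$ and corresponding eigenvectors $|\beta\rangle$, and let its support contain that of $\hat\varrho$. Concavity of the logarithm gives

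$$
S(\hat\varrho\|\hat\eta)\le\log\mathrm{Tr}\big(\hat\varrho^2\hat\eta^{-1}\big)=\log\Big(1+\sum_{\alpha,\beta}\frac{|\langle\beta|\hat\varrho-\hat\eta|\alpha\rangle|^2}{w_\beta}\Big). \tag{11}
$$

We take $\hat\eta=\hat\omega_{AB}$. The support condition holds because $|\psi(t)\rangle$ lies in the support of $\hat\omega$. We choose eigenvectors with definite $n_A+n_B$, so at most $1+4+1=6$ terms contribute. By (9) with $\hat O=|\alpha\rangle\langle\beta|$, each term has time average at most $p$. Hence

$$
\overline{S(\hat\varrho\|\hat\omega_{AB})}\le\log(1+6p). \tag{12}
$$

Let $f$ be any of $S(A|B)$, $S(X|B)$ and $S(Z|B)$. Let $\hat\varrho'$ and $\hat\omega'$ be the states $\hat\varrho$ and $\hat\omega_{AB}$ after the corresponding dephasing, if there is one. Put $\hat\Lambda=\log\hat\omega'-\log\hat\omega_B$, with logarithms set to zero on kernels. The definition of relative entropy gives

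$$
f(\hat\varrho)-f(\hat\omega_{AB})=-\mathrm{Tr}\big[(\hat\varrho-\hat\omega_{AB})\hat\Lambda\big]-\big\{S(\hat\varrho'\|\hat\omega')-S(\hat\varrho_B\|\hat\omega_B)\big\}. \tag{13}
$$

We used the fact that the dephasing leaves $\hat\Lambda$ unchanged. By monotonicity of relative entropy, the expression in braces lies between 0 and $S(\hat\varrho\|\hat\omega_{AB})$.

For the first term, note that $\sqrt y\,|\log y|\le2/(e\ln2)$ for $0\le y\le1$. The states $\hat\omega'$ and $\hat\omega_B$ have four and two eigenvalues, so the triangle inequality gives

$$
\big(\mathrm{Tr}\,\hat\omega_{AB}\hat\Lambda^2\big)^{1/2}=\big(\mathrm{Tr}\,\hat\omega'\hat\Lambda^2\big)^{1/2}\le(2+\sqrt2)\frac{2}{e\ln2}<4 .
$$

Equations (9), (12) and (13) now imply

$$\overline{|f(\hat\varrho)-f(\hat\omega_{AB})|}\le4\sqrt p+\log(1+6p).$$

It remains to locate the equilibrium values. Let $B=A+r$ and $B'=A-r$. These sites differ because $L$ is odd. By translation invariance, $\hat\omega_{AB'}$ is $\hat\omega_{AB}$ with the two qubits exchanged. Both qubits have occupation $\nu$, so the exchange only conjugates the coherence. This amounts to a $z$ rotation of Bob's spin, and the conditional entropies for $B$ and $B'$ coincide.

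Strong subadditivity [15] implies the monogamy inequality

$$
S(A|B)+S(A|B')\ge0 . \tag{14}
$$

Therefore $S(A|B)\ge0$ in the state $\hat\omega$. Together with (4), this proves the following.

**Result 2.** *Let $\mathrm{LHS}_{\rm eq}$ and $\mathrm{RHS}_{\rm eq}$ be the two sides of (3) in the state $\hat\omega_{AB}$. For every $N$, every initial configuration and every pair $A\ne B$,*

$$
\overline{|\mathrm{RHS}(t)-\mathrm{RHS}_{\rm eq}|}\le\delta_L,\qquad
\overline{|\mathrm{LHS}(t)-\mathrm{LHS}_{\rm eq}|}\le2\delta_L,\qquad
\delta_L=\frac4{\sqrt L}+\log\Big(1+\frac6L\Big). \tag{15}
$$

*The equilibrium values satisfy $1\le\mathrm{RHS}_{\rm eq}\le\mathrm{LHS}_{\rm eq}\le1+h(\nu)$. They are the same whether Bob sits $r$ sites clockwise or anticlockwise from Alice.*

The persistent oscillations found on four sites in Ref. [4] thus die out in these rings as $L$ grows. By Markov's inequality, Bob's uncertainty is below $1-\theta$ for at most a fraction $2\delta_L/\theta$ of the time.

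The same bounds hold with $L$ replaced by $L/2$ if Alice and Bob start from the Bell pair $(|01\rangle+|10\rangle)/\sqrt2$ and the channel starts from a configuration. In that case the memory is initially perfect.

### 3.3 Quantum memory for a typical initial configuration

We now determine the equilibrium value. Let $\mathbb E$ be the uniform average over configurations with $N$ excitations, and let $\hat\tau=\mathrm{diag}(1-\nu,\nu)$. We use the spatial-averaging argument behind weak eigenstate thermalization [8, 16], with constants that are uniform in $N$.

Since both occupations equal $\nu$, the matrix $\hat\omega_{AB}-\hat\tau\otimes\hat\tau$ has diagonal $(g,-g,-g,g)$ and a single coherence $g'$. By translation invariance,

$$
g=\frac{\mathrm{Tr}\,\hat\omega\hat G_r}L,\qquad |g'|=\frac{|\mathrm{Tr}\,\hat\omega\hat T_r|}L,\qquad \hat G_r=\sum_j(\hat n_j-\nu)(\hat n_{j+r}-\nu).
$$

The inverse eigenvalues of $\hat\tau\otimes\hat\tau$ sum to $1/q^2$, so (11) becomes

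$$
S(\hat\omega_{AB}\|\hat\tau\otimes\hat\tau)\le\log\big(1+g^2/q^2+2|g'|^2/q\big).
$$

The configurations form a basis of the sector. Hence $\mathbb E\,\hat\omega$ is the maximally mixed state of the sector, whose expectation values we denote by $\langle\cdot\rangle_N$. The Cauchy–Schwarz inequality and Appendix C give

$$
\mathbb E\,g^2\le\frac{\langle\hat G_r^2\rangle_N}{L^2}\le\frac{q^2}{L-1},\qquad
\mathbb E\,|g'|^2\le\frac{\langle\hat T_r^\dagger\hat T_r\rangle_N}{L^2}=\frac q{L-1}. \tag{16}
$$

Since $\overline{\hat\varrho}=\hat\omega_{AB}$, we also have the identity

$$\overline{S(\hat\varrho\|\hat\tau\otimes\hat\tau)}=\overline{S(\hat\varrho\|\hat\omega_{AB})}+S(\hat\omega_{AB}\|\hat\tau\otimes\hat\tau).$$

Combining it with (12) and (16), we obtain

$$
\mathbb E\,\overline{S(\hat\varrho\|\hat\tau\otimes\hat\tau)}\le\varepsilon_L\equiv\log\Big(1+\frac6L\Big)+\log\Big(1+\frac3{L-1}\Big)<\frac{13}{L-1}. \tag{17}
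$$

Two elementary identities connect this bound to the EUR:

$$
S(\hat\varrho\|\hat\tau\otimes\hat\tau)=I(A{:}B)+S(\hat\varrho_A\|\hat\tau)+S(\hat\varrho_B\|\hat\tau),
$$

$$
h(n_A)=h(\nu)+h'(\nu)(n_A-\nu)-S(\hat\varrho_A\|\hat\tau).
$$

Inserting them in (4), we find that either side $Y$ of the EUR has the form

$$
Y(t)=1+h(\nu)+h'(\nu)(n_A-\nu)-R(t),\qquad 0\le R(t)\le S(\hat\varrho\|\hat\tau\otimes\hat\tau).
$$

The linear term has zero time average. By (10), its mean modulus is at most $\sqrt{q/L}\,|h'(\nu)|$. With $2y=|\ln((1-\nu)/\nu)|$ and $\cosh y\ge1+y^2/2$, we have $\sqrt q\,|h'(\nu)|=y/(\ln2\cosh y)<1.1$. This gives the next statement.

**Result 3.** *For every $N$, every pair $A\ne B$, and $Y=\mathrm{LHS}$ or $Y=\mathrm{RHS}$,*

$$
0\le1+h(\nu)-\mathbb E\,\overline Y\le\varepsilon_L,\qquad \mathbb E\,\overline{I(A{:}B)}\le\varepsilon_L, \tag{18}
$$

$$
\mathbb E\,\overline{|Y(t)-1-h(\nu)|}\le\frac{1.1}{\sqrt L}+\varepsilon_L . \tag{19}
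$$

The quantities averaged in (18) are nonnegative for each configuration. Each of them is therefore at most $\lambda\varepsilon_L$ for all but a fraction $1/\lambda$ of the configurations.

For $L=101$, we have $\varepsilon_L<0.13$. At any filling, Bob's gain from the memory and the gap of the EUR then add up to less than 0.13 bit on average.

### 3.4 OTOC for any number of excitations

We follow the spectral expansion of Huang, Brandão and Zhang [17], who assumed nondegenerate gaps. In the energy basis,

$$
\big(\hat W(t)\hat V\hat W(t)\big)_{ad}=\sum_{b,c}W_{ab}V_{bc}W_{cd}\,e^{i(E_a-E_b+E_c-E_d)t}.
$$

Translation invariance fixes $W_{aa}=V_{aa}=m$ in every eigenstate. By (6), two families of terms survive the time average. Those with $a=b$ and $c=d$ give $m^2V_{ad}$. Those with $a=d$ and $b=c$ give $m\delta_{ad}$, because $\hat W^2=1$. The term $m^3\delta_{ad}$ belongs to both families and must be subtracted once. Thus

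$$
\overline{\hat W(t)\hat V\hat W(t)}=m^2\hat V+m(1-m^2).
$$

We multiply by $\hat V$ and insert the product in (5).

**Result 4.** *For every initial state in the sector and every pair $A\neq B$,*

$$
\overline C=2(1-m^2)\big(1-m\langle\hat\sigma_B^z\rangle_{t=0}\big). \tag{20}
$$

*In any eigenstate, and in the Gibbs state of the sector at any temperature, $\overline C=32\nu^2(1-\nu)^2$.*

Equation (20) has no finite-size correction. In particular, the stationary-state value of $\overline C$ fixes the plateau of quantum memory:

$$
1+h(\nu)=1+h\Big(\tfrac12-\tfrac12\sqrt{1-\sqrt{\overline C/2}}\Big).
$$

### 3.5 Consequences for neural network predictions

In Ref. [4], the predictions for quantum memory became less accurate as $D$ increased. That observation concerns short chains and a short time window, and Result 3 limits how far it can extend.

Consider a network with all weights zero and output bias $1+h(\nu)$. By (19), its long-time mean absolute error, averaged over configurations, is at most $1.1/\sqrt L+\varepsilon_L$. This holds for all nonresonant couplings. In the same mean, the signals for any two nonresonant values of $D$ differ by at most twice that amount. In long rings, an order-one sensitivity of quantum memory to the DM constant is thus confined to a vanishing fraction of times and configurations.

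## 4 Monogamy of quantum memory in the periodic ring

For $\Phi=0$, the DM term has degenerate levels and Result 1 does not apply. We show instead that the evolution comes arbitrarily close to the translation $\hat{\mathcal T}$. For a single particle on a prime cycle, this is the mechanism of universal state transfer [18]. Here it holds with interactions.

Fix $J_1$ and $J_2$, set $x=1$, and take $N$ odd. The Slater state $|a\rangle$ has translation eigenvalue $\zeta^{-\kappa_a}$, where $\kappa_a=\sum_{k\in a}k$. By Rellich's theorem [19], the eigenvalues of the Hermitian family $\hat K+\lambda\hat H'$ in each momentum subspace can be labeled as real-analytic functions $e_a(\lambda)$ on the real line. We choose the labels so that $e_a(0)=e_0(a)$ and the momentum is $\kappa_a$. The energies are $E_a=De_a(1/D)/2$.

For each integer vector $(l_a)$, the function $\sum_al_ae_a(\lambda)$ either vanishes identically or has countably many zeros. We discard $D=0$ and all values of $D$ arising from zeros of the second kind, for every vector and all $L$ and $N$. This removes a countable set.

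For the remaining $D$, a relation $\sum_al_aE_a=0$ implies $\sum_al_ae_0(a)=0$. With $\mathbf 1_a$ the indicator function of $a$, this reads

$$
\sum_kb_k\zeta^k=0,\qquad b_k=\sum_al_a\big(\mathbf 1_a(k)-\mathbf 1_a(-k)\big).
$$

Since $b_0=0$, property (F) forces all $b_k$ to vanish. Then $2\sum_al_a\kappa_a\equiv\sum_kkb_k\equiv0$ modulo $L$, and so $\prod_a(\zeta^{-\kappa_a})^{l_a}=1$.

The Kronecker–Weyl theorem states that the phases $(e^{-iE_at})_a$ equidistribute in a compact group. This group consists of all tuples of unit complex numbers $(\theta_a)$ with $\prod_a\theta_a^{l_a}=1$ for every integer relation among the energies. We have just shown that it contains $\hat{\mathcal T}$. Hence the time average of any continuous function of the density matrix is unchanged by a translation. Even $N$ follows from the symmetry of Section 2.1.

This has two consequences. First, $\overline{n_A}=\nu$, so $\overline{h(n_A)}\le h(\nu)$ by concavity. Second, $\overline{S(AB)}=\overline{S(AB')}$ and $\overline{S(B)}=\overline{S(B')}$, so the time average of (14) gives $\overline{S(A|B)}\ge0$. Finally, (4) and $I(A{:}B)\le2h(n_A)$ show that both sides of the EUR lie within $h(n_A)$ of 1 at every instant.

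**Result 5.** *Let $\Phi=0$ and fix any real $J_1$ and $J_2$. For all $D$ outside a countable set, all primes $L\ge5$, every initial state with $N$ excitations and every pair $A\ne B$,*

$$
1\le\overline{\mathrm{RHS}}\le\overline{\mathrm{LHS}}\le1+h(\nu),\qquad
\overline{|\mathrm{LHS}-1|}\le h(\nu),\qquad\overline{|\mathrm{RHS}-1|}\le h(\nu). \tag{21}
$$

No such initial state, however entangled, lets Bob beat the one-bit limit on time average. Quantum memory equilibrates in the periodic ring whenever $N/L\to0$. For the two-excitation problem of Ref. [4], the mean deviation from one bit is at most $h(2/L)=O(L^{-1}\log L)$.

## 5 Conclusions

We have extended the time-dependent EUR of the helical chain to any number of excitations on rings of any prime length $L\ge5$. A generic twist makes every magnetization sector nonresonant for almost all couplings. Quantum memory then equilibrates from every spin configuration, and its equilibrium value is reciprocal. Its typical plateau and the stationary-state plateau of the OTOC depend only on the filling.

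The results have several limits. They concern infinite-time averages and give no relaxation time. Composite lengths are not covered, and equilibration at finite density requires the twist. The value $1+h(\nu)$ is established for typical configurations only. Finally, Result 1 holds within each magnetization sector, so it does not settle the conjecture of Ref. [8] on the full Hilbert space.

## Appendix A: Matrix elements in the Slater basis

Put $\hat S_j^+=\hat c_j^\dagger\prod_{l<j}(1-2\hat n_l)$. Hopping across the boundary acquires the sign $(-1)^{N-1}$, so the fermions are periodic for odd $N$. We obtain $\hat T_1=\hat F_1$ and $\hat T_2=\hat F_2-2\hat Q$, where

$$
\hat F_r=\sum_j\hat c_j^\dagger\hat c_{j+r},\qquad \hat Q=\sum_j\hat c_j^\dagger\hat n_{j+1}\hat c_{j+2}.
$$

The state $|a\rangle$ fills the orbitals $\zeta^{kj}/\sqrt L$ with $k\in a$. Hence $\hat F_r|a\rangle=z_r|a\rangle$ and $\langle\hat c_j^\dagger\hat c_{j+r}\rangle=z_r/L$. Wick's theorem gives

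$$
\langle\hat n_j\hat n_{j+r}\rangle=\frac{N^2-z_rz_{-r}}{L^2},\qquad
\langle\hat c_j^\dagger\hat n_{j+1}\hat c_{j+2}\rangle=\frac{Nz_2-z_1^2}{L^2}.
$$

Summing over $j$ yields $\langle a|\hat Q|a\rangle=(Nz_2-z_1^2)/L$ and Eq. (7).

## Appendix B: Absence of resonances for explicit couplings

Under the hypotheses of Result 1(ii), the interaction is small in the 2-adic absolute value, and perturbation theory in that absolute value can be controlled exactly.

**The absolute value.** For nonzero rational $\Phi$, the number $x=e^{i\Phi/L}$ is transcendental by the Hermite–Lindemann theorem. We extend the 2-adic absolute value, with $|2|_2=1/2$, to $\mathbb Q(i,\zeta)$. We extend it next to $\mathbb Q(i,\zeta)(x)$ by assigning to each Laurent polynomial in $x$ the largest absolute value of its coefficients. Finally, we extend it to the finite extension generated by the energies.

These extensions are standard [20], and they satisfy $|y+y'|_2\le\max(|y|_2,|y'|_2)$. Odd integers and roots of unity have absolute value 1.

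**Sums of roots of unity.** Let the integers $b_k$ sum to zero and not all be even. Then

$$
\Big|\sum_{k=0}^{L-1}b_k\zeta^k\Big|_2=1 . \tag{22}
$$

Otherwise the residue of $\zeta$ would be a root of $\sum_kb_kX^k$ modulo 2. Since 2 is a primitive root modulo $L$, its minimal polynomial over $\mathbb F_2$ is $1+X+\dots+X^{L-1}$. All $b_k$ would then be odd. This is impossible, because $L$ odd integers cannot sum to zero.

It follows that $|z_1(a)-z_1(b)|_2=1$ for $a\ne b$. The coefficients of $[z_1]$ lie in $\{0,\pm1,\pm2\}$. Dividing by 2 if they are all even, we see that $[z_1]\ne0$ implies $|[z_1]|_2\ge1/2$.

**Location of the eigenvalues.** Put $\gamma=2J_1+2iD$. It is a Gaussian integer of odd norm, so $|\gamma|_2=1$. By (2) and Appendix A, $4\hat H=\hat M+4\hat M'$. The operator $\hat M$ is diagonal in the Slater basis, with entries

$$
\mu(a)=\gamma xz_1+\gamma^*x^{-1}z_{-1}+2J_2\big(x^2z_2+x^{-2}z_{-2}\big),
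$$

and

$$
\hat M'=J_1\hat U_1+J_2\hat U_2-J_2\big(x^2\hat Q+x^{-2}\hat Q^\dagger\big).
$$

The entries of $\hat M'$ lie in $\mathbb Z[\zeta,1/L,x,1/x]$, so their absolute values are at most 1. Put $d_a=\mu(a)+4M'_{aa}$. The coefficient of $x$ shows that $|d_a-d_b|_2=1$ for $a\ne b$.

In the expansion of a determinant, every permutation other than the identity uses at least two off-diagonal entries. The characteristic polynomial $\chi(\lambda)$ of $4\hat H$ therefore differs from $\prod_a(\lambda-d_a)$ by a polynomial whose coefficients have absolute value at most $1/16$.

The two monic polynomials agree in the residue field, where the $d_a$ are distinct. We can thus label the energies so that $|4E_a-d_a|_2<1$, and then $|4E_b-d_a|_2=1$ for $b\ne a$. Consequently,

$$
|4E_a-d_a|_2=\prod_b|4E_b-d_a|_2=|\chi(d_a)|_2\le\tfrac1{16}. \tag{23}
$$

**Nontrivial quadruples.** If $[z_1]\ne0$, then $|[\mu]|_2\ge1/2$. All other contributions to $4[E]$ have absolute value at most $1/4$, so $[E]\ne0$.

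If $[z_1]=0$, then $[\mu]=0$ by (8). The coefficient of $x^2$ in $[d]$ is $8J_2uu'/L$, which has absolute value $1/8$ by (22). This exceeds the error in (23), so again $[E]\ne0$. Result 1(ii) follows.

## Appendix C: Averages at fixed excitation number

For a configuration $|s\rangle$, the squared norm of $\hat T_r|s\rangle$ counts the sites $j$ with $n_j=0$ and $n_{j+r}=1$. Hence

$$\langle\hat T_r^\dagger\hat T_r\rangle_N=\frac{N(L-N)}{L-1}=\frac{L^2q}{L-1}.$$

For $\hat G_r$, put $\xi_j=n_j-\nu$. The uniform distribution is invariant under permutations of the sites. We write $M_4=\langle\xi_1^4\rangle_N$, $M_{31}=\langle\xi_1^3\xi_2\rangle_N$, $M_{211}=\langle\xi_1^2\xi_2\xi_3\rangle_N$, and so on. The constraints $\sum_j\xi_j=0$ and $\sum_j\xi_j^2=Lq$ give

$$
M_4+(L-1)M_{31}=0,\qquad M_4+(L-1)M_{22}=Lq^2,
$$

$$
M_{31}+M_{22}+(L-2)M_{211}=0,\qquad 3M_{211}+(L-3)M_{1111}=0 .
$$

The bonds $\{j,j+r\}$ form one cycle of length $L$. Among ordered pairs of bonds, $L$ are identical, $2L$ share one site, and $L(L-3)$ are disjoint. Therefore

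$$
\langle\hat G_r^2\rangle_N=LM_{22}+2LM_{211}+L(L-3)M_{1111}=\frac{L^2\big((L-1)q^2-M_4\big)}{(L-1)(L-2)}\le\frac{L^2q^2}{L-1},
$$

where the last step uses $M_4\ge q^2$. This proves (16).
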